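\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
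\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Coorbit equivalence and Hausdorff distance]{On coorbit equivalence of dilation groups \\ and subgroups at finite Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines when two integrably admissible dilation groups define the same wavelet coorbit spaces, without connectivity assumptions. This happens precisely when their frequency supports agree and the groups lie at finite Hausdorff distance in $\GL(d,\R)$. The support must be part of the data, since it is not unique in general.

The criterion is made structural by a theorem on arbitrary closed matrix groups: two of them lie at finite Hausdorff distance if and only if, up to finite index, they are cocompact in two point stabilizers of one Riemannian homogeneous space. For groups with finitely many components, we obtain canonical representatives and show that coorbit equivalence is generated by cocompact inclusions. The latter statement fails for general dilation groups.
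\end{abstract}

\maketitle

\section{Introduction}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG} attaches a scale of Banach spaces to an integrable group representation by measuring the decay of matrix coefficients. For a closed subgroup $H\le\GL(d,\R)$, it can be applied to the quasi-regular representation
\[
 \pi(x,h)f(t)=|\det h|^{-1/2}f(h^{-1}(t-x)),\qquad (x,h)\in\R^d\rtimes H,
\]
on $L^2(\R^d)$. The natural hypothesis is that $H$ is \emph{integrably admissible} \cite{CFT,FV}: its dual action is proper and cocompact on an open set $\CalO$ of full measure, called an \emph{essential frequency support}. The resulting spaces $\Co(L^{p,q})$ include isotropic and anisotropic homogeneous Besov spaces and shearlet coorbit spaces. Two groups are called \emph{coorbit equivalent} if they give the same spaces. The subject of this paper is the description of this equivalence relation.

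\subsection{Previous work}

Building on Voigtlaender's comparison theorems for decomposition spaces \cite{Vo}, F\"uhr and Koch \cite{FK} characterized coorbit equivalence of irreducibly admissible groups by a quasi-isometry condition. The most general criterion known to us is due to F\"uhr, van Velthoven and Voigtlaender \cite[Theorem 4.4]{FVV}. It concerns \emph{connectivity-respecting} groups, for which $\CalO=H^TC$ with $C$ compact and connected, and the stabilizer of a component of $\CalO$ is compactly generated. It states that two such groups are coorbit equivalent if and only if their supports agree and a transition map $H_1\times C_1\to H_2\times C_2$, built from the dual actions, is a quasi-isometry.

These criteria test a given pair of groups, but do not describe the groups in an equivalence class. Such descriptions exist for special families: cyclic expansive groups \cite{CF}, shearlet groups \cite{FK,FR}, irreducibly admissible groups in dimension two \cite{JFA}, and connected groups yielding the isotropic Besov spaces \cite[Theorem 5.1]{FVV}. A general source of equivalences is the passage to a cocompact subgroup \cite[Lemma 6.4]{FV}.

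Subgroups of $\GL(d,\R)$ at finite Hausdorff distance have been studied in geometric group theory by Whyte \cite{Wh}. He classified them for $d\le2$, treated non-uniform lattices, and pointed out that the general case appears subtle. For solvable groups, related structure results are due to Machado \cite{Ma}.

\subsection{Aims and contributions}

Our aim is to account for all coorbit equivalences. A preliminary point is that the frequency support is \emph{not} determined by the group, contrary to \cite[Theorem 2.7]{FVV}; see Example~\ref{ex:supports}. We therefore work with pairs $(H,\CalO)$. Our main result, Theorem~\ref{thm:main}, holds for all such pairs. It shows that coorbit equivalence of $(H_1,\CalO_1)$ and $(H_2,\CalO_2)$ amounts to $\CalO_1=\CalO_2$ together with either of the following conditions.
\begin{itemize}
\item There is a compact set $K\subseteq\GL(d,\R)$ with $H_1\subseteq H_2K$ and $H_2\subseteq H_1K$.
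\item Some closed matrix group $L$ acts transitively and isometrically on a connected Riemannian manifold, and finite index subgroups of $H_1$ and $H_2$ are cocompact in two point stabilizers $L_{x_1}$ and $L_{x_2}$.
\end{itemize}
The first condition extends the matrix criterion of \cite{CF} for cyclic groups. The second shows in particular that finite index subgroups of $H_1$ and of a conjugate of $H_2$ are cocompact in a common dilation group. The equivalence of the two conditions holds for arbitrary closed matrix groups (Theorem~\ref{thm:structure}), and is the main work of the paper.

It is natural to ask whether cocompact inclusions alone generate coorbit equivalence. We answer this question. If $H$ has finitely many components, which includes every irreducibly admissible group, then its class has a canonical connected representative, and any two members are joined by four cocompact inclusions (Theorem~\ref{thm:connected}). In general the answer is negative (Theorem~\ref{thm:nochain}). We do not know whether the passage to finite index subgroups in the second condition can always be avoided for admissible pairs. It can for groups with finitely many components.

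\subsection{Technical overview}

For a closed group $H$, we consider the sets whose left action moves $H$ by a bounded Hausdorff distance, and call them \emph{controlled}. The controlled unipotent one-parameter groups generate a controlled group, which can be factored out. Once none remain, we prove that the elements of a controlled set near the identity have bounded $H$-conjugacy classes. The structure theorem follows from this local statement.

To prove it, we conjugate small elements until they have a definite size. Multiplicatively independent expansion rates then produce curves of unipotent elements. This idea goes back to Furstenberg \cite{Fu}, and was used for linear actions by Conze and Guivarc'h \cite{CG} and by Guivarc'h and Starkov \cite{GS}. The neutral directions are handled by polynomial divergence, as in the theory of unipotent flows. Finally, a theorem of Auslander excludes the curves so obtained.

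\subsection{Organization}

Section~\ref{sec:support} discusses frequency supports. Section~\ref{sec:hausdorff} proves the structure theorem, and Section~\ref{sec:coorbit} contains the characterization of coorbit equivalence. Section~\ref{sec:appl} treats anisotropic Besov spaces and the counterexample. Three auxiliary lemmas are proved in the appendix.

\subsection*{Notation}
The identity matrix is $I$, and $H^0$ is the identity component of $H$. The letters $K,K',K_1,\dots$ denote compact sets, which may change from line to line. For closed subgroups, $H_1\sim H_2$ means that $H_1\subseteq H_2K$ and $H_2\subseteq H_1K$ for some $K$. This is finiteness of the Hausdorff distance for a left-invariant Riemannian metric. By inversion, $K$ may equally be put on the left, and it may be chosen in any closed group containing $H_1$ and $H_2$. Numbered references to \cite{FVV,FR} follow the arXiv versions.

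\section{The essential frequency support}\label{sec:support}

This section fixes the class of dilation groups and records how supports behave under a change of the group.

\begin{definition}
An \emph{admissible pair} $(H,\CalO)$ consists of a closed subgroup $H\le\GL(d,\R)$ and an open set $\CalO\subseteq\R^d$ of full measure with two properties. First, $\CalO=H^TC$ for some compact $C\subseteq\CalO$. Second, $\{h\in H:h^TC_1\cap C_2\ne\emptyset\}$ is compact for all compact $C_1,C_2\subseteq\CalO$.
\end{definition}

Equivalently, $H$ is integrably admissible and $\CalO$ is an essential frequency support of $H$. The group is \emph{irreducibly admissible} if $\CalO$ is a single orbit.

\begin{example}\label{ex:supports}
Let $H=\{\diag(a,ab,b):a,b\in\R\setminus\{0\}\}$, and put
\[
 \CalO_+=\{\xi:\xi_1\ne0,\ (\xi_2,\xi_3)\ne0\},\qquad
 \CalO_-=\{\xi:\xi_3\ne0,\ (\xi_1,\xi_2)\ne0\}.
\]
Then $\CalO_+=H^T(\{1\}\times\mathbb S^1)$. Suppose that $\xi$ and $(a\xi_1,ab\xi_2,b\xi_3)$ lie in a fixed compact subset of $\CalO_+$. The first coordinate gives $|a|\asymp1$, and the other two then give $|b|\asymp1$. Hence $(H,\CalO_+)$ is admissible, and by symmetry so is $(H,\CalO_-)$. Both pairs are connectivity-respecting. By Theorem~\ref{thm:main}, they have different coorbit spaces.
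\end{example}

\begin{remark}
The uniqueness proof in \cite{FVV} rests on Lemma 2.4 there, which asserts that a union of two supports is a support. In the example, $\diag(\varepsilon,1,\varepsilon^{-1})$ maps $(1,1,\varepsilon)$ to $(\varepsilon,1,1)$, so the action on $\CalO_+\cup\CalO_-$ is not proper. What remains true is that nested supports coincide: if $\CalO_1\subseteq\CalO_2$, then $\CalO_1$ is dense in $\CalO_2$ and, by properness, closed in it. In particular, uniqueness holds for irreducibly admissible groups and for groups with support $\R^d\setminus\{0\}$. No result of \cite{FVV} is used in our proofs.
\end{remark}

We write $\Aut(\CalO)=\{g\in\GL(d,\R):g^T\CalO=\CalO\}$. This group is closed, because it is the stabilizer of the closed set $\R^d\setminus\CalO$.

\begin{lemma}\label{lem:pairs}
Let $(H,\CalO)$ be admissible.
\begin{enumerate}
\item The identity component of the normalizer of $H$ lies in $\Aut(\CalO)$.
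\item Let $H'\le\Aut(\CalO)$ be closed with $H'\sim H$. Then $(H',\CalO)$ is admissible. Moreover, for compact $C_1,C_2\subseteq\CalO$, the set
\[
 \{h^{-1}h':h\in H,\ h'\in H',\ h^{-T}C_1\cap h'^{-T}C_2\ne\emptyset\}
\]
is relatively compact in $\GL(d,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\CalO=H^TC$. If $g$ normalizes $H$ and is close to $I$, then $g^T\CalO=H^Tg^TC\subseteq\CalO$, and likewise for $g^{-1}$. This proves (i).

For (ii), choose $K\subseteq\Aut(\CalO)$ with $H'\subseteq HK$ and $H\subseteq H'K$. Write $h'=gk$ with $g\in H$ and $k\in K$. If $h^{-T}C_1$ meets $h'^{-T}C_2$, then $(h^{-1}g)^TC_1$ meets the compact set $K^{-T}C_2\subseteq\CalO$. This confines $h^{-1}g$, and hence $h^{-1}h'$, to a compact set. The case $h=I$ gives properness for $H'$, and $\CalO=H'^{-T}K^{-T}C$ gives cocompactness.
\end{proof}

\section{Matrix groups at finite Hausdorff distance}\label{sec:hausdorff}

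This section proves the structure theorem. No admissibility is assumed. Throughout, $G\le\GL(d,\R)$ is a real algebraic group, meaning the real points of a linear algebraic group defined over $\R$, and $H\le G$ is closed. We write $g\cdot y=gyg^{-1}$ for matrices $y$.

Besides basic Lie theory, we use the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item A real algebraic group has finitely many components. Its image under an algebraic homomorphism is open and of finite index in a real algebraic group, and every normal algebraic subgroup is the kernel of an algebraic representation \cite{Bo,PlR}. Hence, if one of two real algebraic groups $P,Q\le G$ normalizes the other, then $PQ$ is closed, and each set $P\cap KQ$ lies in some $K'(P\cap Q)$.
\item A matrix group generated by unipotent one-parameter groups is the identity component of a real algebraic group \cite[\S7]{Bo}. A closed Zariski dense subgroup of a unipotent real algebraic group is cocompact \cite[Theorem 2.1]{Ra}.
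\item (Auslander \cite[Theorem 8.24]{Ra}.) Let $R$ be a closed connected solvable normal subgroup of a Lie group $Z$, and let $\Lambda\le Z$ be closed with $\Lambda^0$ solvable. Then the closure of the image of $\Lambda$ in $Z/R$ has solvable identity component.
\item A Lie group with finitely many components has a compact subgroup into which every compact subgroup can be conjugated; it is called maximal compact \cite[Chapter XV]{Ho}. A connected Lie group is the product of a compact subgroup and finitely many one-parameter subgroups \cite[Theorem 6]{Iw}.
\end{enumerate}

\subsection{Controlled sets}

\begin{definition}
A set $A\subseteq G$ is \emph{controlled} (with respect to $H$) if $AH\cup A^{-1}H\subseteq HK$ for some compact $K\subseteq G$.
\end{definition}

For instance, a subgroup contained in $HK$ is controlled if it normalizes $H$ or is normalized by $H$.

\begin{lemma}\label{lem:controlled}
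The following assertions hold.
\begin{enumerate}
\item Subsets, finite unions, products, inverses and closures of controlled sets are controlled. Every closed subgroup $H'\sim H$ of $G$ is controlled and defines the same controlled sets as $H$.
\item The union of all controlled sets is the group $S=\{g\in G:gHg^{-1}\sim H\}$, and conjugation by $S$ preserves controlled sets.
\item There is a connected Lie subgroup $S^\circ\le G$ whose compact subsets are controlled, such that every smooth curve with controlled image stays in one left coset of $S^\circ$.
\item Any group generated by controlled one-parameter groups $\exp(\R X)$, where the matrices $X$ have real spectrum, is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definition. For example, $A_1A_2H\subseteq A_1HK_2\subseteq HK_1K_2$, and $HK$ is closed.

For (iii), let $\fr s$ consist of the vectors $c'(0)$, where $c$ is a smooth curve with controlled image and $c(0)=I$. By (i) and (ii), $\fr s$ is an $\Ad(S)$-invariant subspace. Differentiating $\Ad(c(t))$ shows that it is a Lie algebra. Let $S^\circ$ be the associated connected group. Every smooth curve $c$ with controlled image satisfies $c^{-1}c'\in\fr s$, so it stays in a coset of $S^\circ$. By the inverse function theorem, a product of curves representing a basis of $\fr s$ covers a unit neighborhood of $S^\circ$. Each compact subset of $S^\circ$ lies in a power of this neighborhood.

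The group in (iv) is a connected Lie subgroup of $S^\circ$, so its compact subsets are controlled. Now apply Lemma~\ref{lem:generation}.
\end{proof}

The matrices with bounded conjugacy class form an algebra
\[
 \fr b=\fr b(H)=\Big\{y\in\R^{d\times d}:\sup_{h\in H}\|h^{-1}yh\|<\infty\Big\},
\]
which is unchanged when $H$ is replaced by $H'\sim H$. Thus $B=G\cap\fr b$ is a real algebraic group normalized by $S$.

\subsection{Reduced groups}

We call $H$ \emph{reduced} in $G$ if no nontrivial unipotent one-parameter subgroup of $G$ is controlled. In this subsection and the next, $H$ is assumed to be reduced.

\begin{lemma}\label{lem:Lambda}
There is a closed cocompact subgroup $\Lambda\le H$ whose real Zariski closure $Z$ is Zariski connected and has the following properties. Here $R$ is the identity component of the solvable radical of $Z$, and $D=\Lambda\cap R$.
\begin{enumerate}
\item The image of $\Lambda$ in $Z/R$ is discrete, and $D$ is central in $Z$.
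\item For each $c>1$, the elements of $D$ whose eigenvalues have moduli in $[c^{-1},c]$ form a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra $\fr h$ of $H$ contains no nonzero nilpotent matrix. Hence $[\fr h,\operatorname{rad}\fr h]=0$, and $[\fr h,\fr h]$ is the Lie algebra of a compact connected semisimple group. This group has finite outer automorphism group, so its centralizer in $H$ is cocompact. The centralizer has abelian identity component. Let $\Lambda$ be its intersection with the Zariski identity component of its Zariski closure.

By (F3), the closure of the image of $\Lambda$ in $Z/R$ has a solvable Lie algebra. By Zariski density this is an ideal in a semisimple Lie algebra, hence zero. Next, let $\Delta$ be the intersection of $\Lambda$ with the unipotent radical of $Z$. Its real Zariski closure is normalized by $\Lambda$ and contains $\Delta$ cocompactly by (F2). It is therefore controlled, and hence trivial. Since $[\Lambda,D]\subseteq\Delta$, part (i) follows.

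By the real Jordan decomposition, the center of $Z$ is a product $T\times W_h\times W_u$. Here $T$ is compact, and $W_h$ and $W_u$ are vector groups of hyperbolic and unipotent matrices. Let $W$ be the linear span of the projection of $D$ to $W_h\times W_u$. Then $W\subseteq DK$ and $W$ commutes with $\Lambda$, so $W$ is controlled. Thus $W\cap W_u$ is trivial, and the projection $W\to W_h$ is proper. This gives (ii).
\end{proof}

Let $\Gamma$ be a term of the derived series of $\Lambda$ whose Zariski closure is perfect; this closure is also connected. For $\gamma\in\Gamma$, decompose
\begin{equation}\label{eq:split}
 \R^{d\times d}=V^-(\gamma)\oplus V^0(\gamma)\oplus V^+(\gamma)
\end{equation}
according to whether the eigenvalues of $y\mapsto\gamma\cdot y$ have modulus less than, equal to, or greater than one. The space $V^0(\gamma)$ is the commutant of the hyperbolic part of $\gamma$. Hence
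\[
 \fr c=\bigcap_{\gamma\in\Gamma}V^0(\gamma)
\]
is a $\Lambda$-invariant algebra, and $C=G\cap\fr c$ is a real algebraic group normalized by $Z$. Note that $D\subseteq B\subseteq C$.

\begin{lemma}\label{lem:neutral}
The following assertions hold.
\begin{enumerate}
\item For each compact $K\subseteq G$, the set $\Lambda\cap KC$ lies in finitely many cosets of $D$.
\item If $A$ is controlled, then the unipotent elements of $A\cap C$ form a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Lie algebra of $Z\cap C$ maps onto an ideal in the Lie algebra of $Z/R$. Let $\fr q$ be a simple summand of this ideal. By Zariski density, $\Gamma$ acts irreducibly on $\fr q$. All eigenvalues have modulus one, so the traces are bounded. The trace form is nondegenerate on the simple algebra spanned by these operators, so the action is bounded. An invariant inner product is then invariant under the Zariski closure, and $\fr q$ is compact.

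Thus $Z\cap C$ has compact image in $Z/R$. By (F1), $Z\cap KC$ has relatively compact image in $Z/R$, and Lemma~\ref{lem:Lambda}(i) gives the claim.

(ii) Since $A\subseteq\Lambda K$, part (i) and inversion give $A\cap C\subseteq DK'$. Let $x\in A\cap C$ be unipotent. The same argument applies to the controlled set $xD\subseteq C$ and gives $xD\subseteq DK_x$ with $K_x$ compact. It follows that $x^{-1}\fr b(D)x\subseteq\fr b(D)$, with equality by dimension.

Write $x=\delta k$ with $\delta\in D$ and $k\in K'$. Let $P$ be the spectral projection of $\delta$ for all eigenvalues of a given modulus $r$. Then $P\in\fr b(D)$ because $D$ is abelian. Every matrix with bounded $\delta$-conjugacy class commutes with $P$, so $P$ is a central idempotent of $\fr b(D)$. There are only finitely many of these, so some positive power of $x$ commutes with $P$. As $x$ is unipotent, $x$ itself commutes with $P$, and then so does $k$.

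Taking determinants on the range $E$ of $P$ gives $1=r^{\dim E}|\det(k|_E)|$. Hence $r$ is bounded above and below in terms of $K'$. By Lemma~\ref{lem:Lambda}(ii), $\delta$ lies in a fixed compact set.
\end{proof}

\begin{lemma}\label{lem:curves}
No controlled set contains an unbounded smooth curve of unipotent elements having $I$ in its closure.
\end{lemma}

\begin{proof}
We first show $S^\circ\subseteq B$. Otherwise there are $Y\in\fr s$ and $h_n\in H$ with $r_n=\|h_n\cdot Y\|\to\infty$. A limit point $X$ of $r_n^{-1}h_n\cdot Y$ is nonzero and nilpotent. Each $\exp(tX)$ is a limit of elements $h_n\cdot\exp(tY/r_n)$, so it lies in the closure of the controlled set $H\exp([-1,1]Y)H$. This contradicts reducedness.

By Lemma~\ref{lem:controlled}(iii), a curve as in the statement lies in one coset of the closed group $B$. Since it accumulates at $I$, it lies in $B\subseteq C$. It is then bounded by Lemma~\ref{lem:neutral}(ii).
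\end{proof}

\subsection{Controlled sets near the identity}

We first exclude elements that are contracted by $\Gamma$.

\begin{lemma}\label{lem:contraction}
If $x\in S$ and $\gamma_1\in\Gamma$ satisfy $\gamma_1^{-k}\cdot x\to I$ as $k\to\infty$, then $x=I$.
\end{lemma}

\begin{proof}
Suppose that $w=x-I\ne0$. Then $w$ is nilpotent and lies in $V^+(\gamma_1)$. Write $w=\sum_jw_j$, where $w_j\ne0$ lies in the sum of the generalized eigenspaces of $\gamma_1$ for eigenvalues of modulus $b_j>1$, and the $b_j$ are distinct. Let $V_j$ be the span of $\Gamma\cdot w_j$, and let $r_j(\gamma)$ be the spectral radius of $\gamma$ on $V_j$. Put
\[
 \phi(\gamma)=\max_j\frac{\log r_j(\gamma)}{\log b_j}.
\]
Since $\phi(\gamma_1)\ge1$, Lemma~\ref{lem:spectral} provides $\gamma_2\in\Gamma$ with $\phi(\gamma_2)$ irrational. Let $j_0$ attain the maximum for $\gamma_2$. By the definition of $V_{j_0}$, there is $\lambda\in\Gamma$ such that $\lambda\cdot w_{j_0}$ has a nonzero component for the eigenvalues of $\gamma_2$ of modulus $r_{j_0}(\gamma_2)$.

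Expanding in generalized eigenspaces gives
\[
 \Phi(m,k):=(\gamma_2^m\lambda\gamma_1^{-k})\cdot w=\sum_{a,b}a^mb^{-k}P_{a,b}(m,k),\qquad (m,k)\in\Z^2,
\]
with polynomials $P_{a,b}$. A nonzero term has $|b|=b_j$ and $|a|\le r_j(\gamma_2)$ for some $j$. By the choice of $\lambda$, equality occurs for some nonzero term with $j=j_0$. So the maximum of $\log|a|/\log|b|$ over the nonzero terms is $\phi(\gamma_2)$.

By Lemma~\ref{lem:exppoly}, the closure of $\Phi(\Z^2)$ contains an unbounded smooth curve accumulating at $0$. This closure consists of nilpotent matrices, and adding $I$ maps it into the controlled set $\overline{HxH}$. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:local}
For every controlled set $A$, there is a unit neighborhood $\mathcal V\subseteq G$ with $A\cap\mathcal V\subseteq B$.
\end{proposition}

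\begin{proof}
Replacing $A$ by $\overline{HAH}$, we may assume that $A$ is closed and invariant under conjugation by $H$. Suppose that $I+v_n\in A$, $v_n\to0$ and $v_n\notin\fr b$. If $w$ is a limit point of $h_n\cdot v_n$ with $h_n\in H$, then $w$ is nilpotent and $I+w\in A$. After passing to a subsequence, one of two cases occurs.

\medskip
\noindent\emph{Case 1: $v_n\in\fr c$ for all $n$.}
Choose a finitely generated $\Lambda_1\le\Lambda$ that minimizes first $\dim\fr b(\Lambda_1)$, and then the dimension of the space of $\Lambda_1$-invariant quadratic forms on $\fr b(\Lambda_1)$. Adjoining an element of $\Lambda$ changes neither space. So $\Lambda$ preserves an inner product on $\fr b(\Lambda_1)$, and $\fr b(\Lambda_1)=\fr b$.

Each $v_n$ therefore has an unbounded $\Lambda_1$-orbit. Given $r>0$, let $\lambda_n\in\Lambda_1$ be a shortest word with $\|\lambda_n\cdot v_n\|\ge r$. These vectors form a bounded sequence. A limit point $w$ gives a unipotent element $I+w\in A\cap C$ with $\|w\|\ge r$. As $r$ is arbitrary, this contradicts Lemma~\ref{lem:neutral}(ii).

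\medskip
\noindent\emph{Case 2: $v_n\notin\fr c$ for all $n$.}
The intersection defining $\fr c$ reduces to a finite one. So, after passing to a subsequence and possibly to an inverse, there is $\gamma\in\Gamma$ such that $v_n=v_n^-+v_n^0+v_n^+$ in \eqref{eq:split} with $v_n^+\ne0$. Let $k_n$ be the least $k\ge0$ with $\|\gamma^k\cdot v_n^+\|\ge1$. Then $k_n\to\infty$, and for some $\theta<1$,
\begin{equation}\label{eq:unstable}
 \|\gamma^k\cdot v_n^+\|\lesssim\theta^{k_n-k},\qquad 0\le k\le k_n.
\end{equation}
Also $\gamma^k\cdot v_n^-\to0$ as $n\to\infty$, uniformly in $k\ge0$. On $V^0(\gamma)$, the element $\gamma$ acts as $Ee^{N}$, where $N$ is nilpotent and commutes with $E$, and $E$ generates a relatively compact group. Put $p_n(t)=e^{tN}v_n^0$ and $M_n=\max_{0\le t\le k_n}\|p_n(t)\|$.

Suppose first that $M_n$ has a bounded subsequence. Along a further subsequence, $\gamma^{k_n}\cdot v_n\to w=w^0+w^+$, where $w^+\ne0$ and $\gamma^{-j}\cdot w^0$ is bounded for $j\ge0$. Hence $Nw^0=0$. Choosing $j\to\infty$ with $E^{-j}\to\mathrm{id}$ gives $\gamma^{-j}\cdot w\to w^0$, so $I+w^0\in A$. Then
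\[
 x=(I+w)(I+w^0)^{-1}=I+w^+(I+w^0)^{-1}
\]
lies in $S\setminus\{I\}$. Since $(I+w^0)^{-1}$ is a polynomial in $w^0$, we have $\gamma^{-j}\cdot x\to I$. This contradicts Lemma~\ref{lem:contraction}.

Suppose now that $M_n\to\infty$. Let $T_n$ be the first positive time with $\|p_n(T_n)\|=1$, so that $T_n\to\infty$. The polynomials $t\mapsto p_n(T_nt)$ have bounded degree and are uniformly bounded on $[0,1]$. Along a subsequence they converge to a polynomial $p$ with $p(0)=0$ and $\|p(1)\|=1$. Since $M_n\to\infty$, we get $k_n/T_n\to\infty$.

Fix $t>0$. The powers of $E$ return to each unit neighborhood with bounded gaps, so there are integers $j_n$ with $j_n/T_n\to t$ and $E^{j_n}\to\mathrm{id}$. By \eqref{eq:unstable}, $\gamma^{j_n}\cdot v_n\to p(t)$. Thus $I+p(t)$, $t>0$, is an unbounded curve of unipotent elements of $A$ accumulating at $I$. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

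\begin{corollary}\label{cor:reduced}
The group $\Lambda B$ is closed and contains $B$ as an open subgroup. For every closed subgroup $H'\sim H$ of $G$, the group $H'\cap\Lambda B$ has finite index in $H'$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:neutral}(i) and $D\subseteq B\subseteq C$, only finitely many cosets $\lambda B$ meet a given compact set. This proves the first claim.

Write each $h\in H'$ as $h=k(h)\lambda(h)$, with $\lambda(h)\in\Lambda$ and $k(h)$ in a fixed compact set $K$. Choose $\mathcal V$ by Proposition~\ref{prop:local} for $A=\Lambda H'\Lambda$. Cover $K$ by finitely many sets $K_j$ with $K_j^{-1}K_j\subseteq\mathcal V$. If $k(h_1),k(h_2)\in K_j$, then $k(h_1)^{-1}k(h_2)\in A\cap\mathcal V\subseteq B$. Hence $h_1^{-1}h_2\in\Lambda B$.
\end{proof}

\subsection{The structure theorem}

We now drop the assumption of reducedness.

\begin{theorem}\label{thm:structure}
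For closed subgroups $H_1,H_2\le\GL(d,\R)$, the following are equivalent:
\begin{enumerate}
\item $H_1\sim H_2$.
\item There are a closed subgroup $L\le\GL(d,\R)$, a continuous transitive isometric action of $L$ on a connected Riemannian manifold $M$, and points $x_1,x_2\in M$, such that for $i=1,2$ an open finite index subgroup $H_i'\le H_i$ is a cocompact subgroup of the stabilizer $L_{x_i}$.
\end{enumerate}
In (ii), one can choose $L$ inside the closed group generated by $H_1$ and $H_2$.
\end{theorem}

\begin{proof}
Assume (ii). The orbit $L_{x_1}x_2$ lies in a closed ball, which is compact because $M$ is homogeneous. Hence $L_{x_1}\subseteq KL_{x_2}$ for some $K$. By symmetry $L_{x_1}\sim L_{x_2}$, and (i) follows. The converse is proved in two steps.

\medskip
\noindent\textbf{Step 1.}
Let $H_1\sim H_2$ be closed subgroups of a real algebraic group $G$, in any matrix size. We claim that there are open finite index subgroups $H_i'\le H_i$ and closed groups $J\le L\le G$ with the following properties: $H_1'$ is a cocompact subgroup of $J$, $H_2'\subseteq L$, and $L/J$ carries an $L$-invariant Riemannian metric. We use induction on $\dim G$.

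If $H_1$ is reduced, take $L=\Lambda B$, $H_i'=H_i\cap L$ and $J=H_1'$ as in Corollary~\ref{cor:reduced}. The Lie algebra of $L$ lies in $\fr b$, so $\Ad(J)$ is bounded on it. This gives the invariant metric.

Otherwise, let $U\ne\{I\}$ be generated by all controlled unipotent one-parameter subgroups of $G$. By Lemma~\ref{lem:controlled}, $U$ is controlled and normalized by $H_1$ and $H_2$. By (F2), $U$ has finite index in its real Zariski closure $\widetilde U$, so $\widetilde U\subseteq H_1K$. Let $G_1$ be the normalizer of $\widetilde U$ in $G$. By (F1), there is an algebraic representation $\rho$ of $G_1$ with kernel $\widetilde U$, whose image is open in a real algebraic group of dimension less than $\dim G$.

Apply the induction hypothesis to $\overline{\rho(H_1)}\sim\overline{\rho(H_2)}$, obtaining $\bar H_i'$, $\bar J$ and $\bar L$. Put
\[
 H_i'=H_i\cap\rho^{-1}(\bar H_i'),\qquad J=\rho^{-1}(\bar J),\qquad L=\rho^{-1}(\bar L).
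\]
The equivariant injective immersion $L/J\to\bar L/\bar J$ induces an invariant metric. Compact subsets of $\rho(G_1)$ lift to $G_1$, so $J\subseteq H_1\widetilde UK_1\subseteq H_1'K_2$. This proves the claim.

\medskip
\noindent\textbf{Step 2.}
Apply Step 1 with $G=\GL(d,\R)$, and intersect $L$ and $J$ with the closed group generated by $H_1$ and $H_2$. The properties in Step 1 persist, the metric again being induced by an immersion. Since $H_2'\sim J$, the $H_2'$-orbit of the base point $o\in L/J$ is relatively compact, and so meets finitely many components. Replace $L$ and $H_2'$ by the stabilizers of the component of $o$. Then $Y=L/J$ is connected.

Let $\mathcal I$ be the closure of the image of $L$ in the isometry group of $Y$. It is a Lie group acting properly and transitively on $Y$. Its stabilizer $\mathcal I_o$ is compact and $Y$ is connected, so $\mathcal I$ has finitely many components. Choose a maximal compact subgroup $\mathcal K\supseteq\mathcal I_o$, and give $M=\mathcal I/\mathcal K$ an invariant Riemannian metric. Then $M$ is connected, and $L$ acts transitively on it.

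Let $x_1=\mathcal K\in M$. The space $L_{x_1}/J$ is the compact fibre of $Y\to M$ over $x_1$. Hence $H_1'$ is cocompact in $L_{x_1}$. The image of $H_2'$ in $\mathcal I$ has a bounded orbit in $Y$, so it is relatively compact. By (F4), it fixes some $x_2\in M$. Finally, $L_{x_2}\sim L_{x_1}\sim H_1\sim H_2'$, so $H_2'$ is cocompact in $L_{x_2}$.
\end{proof}

\section{Coorbit spaces associated to admissible pairs}\label{sec:coorbit}

This section applies the structure theorem to coorbit spaces.

\subsection{Coorbit norms}

Let $(H,\CalO)$ be admissible, with left Haar measure $\mu_H$. By \cite[Proposition 2.7]{CFT}, there is $\psi$ with $\widehat\psi\in C_c^\infty(\CalO)$ and $\int_H|\widehat\psi(h^T\xi)|^2\,d\mu_H(h)=1$ for $\xi\in\CalO$. Let $P_h$ be the Fourier multiplier with symbol $\overline{\widehat\psi(h^T\xi)}$. Then $P_h$ and $P_h^*$ have norm at most $\|\psi\|_1$ on every $L^p$, and $\langle f,\pi(x,h)\psi\rangle=|\det h|^{1/2}P_hf(x)$. For $p,q\in[1,\infty]$, the coorbit norm of $f\in L^2(\R^d)$ is therefore
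\[
 \|f\|_{\Co(L^{p,q})}=\big\|h\mapsto w(h)\|P_hf\|_p\big\|_{L^q(H)}\in[0,\infty],\qquad w(h)=|\det h|^{\frac12-\frac1q}.
\]
If $\widehat f$ has compact support in $\CalO$, then $f=\int_HP_h^*P_hf\,d\mu_H(h)$, and hence
\begin{equation}\label{eq:calderon}
 \|f\|_p\le\|\psi\|_1\int_H\|P_hf\|_p\,d\mu_H(h).
\end{equation}

Following \cite{FK,FVV}, two admissible pairs are \emph{coorbit equivalent} if their norms are equivalent on $L^2(\R^d)$ for all $p,q\in[1,\infty]$, with infinite values allowed.

\subsection{Equivalence of admissible pairs}

We can now prove the main result. The test functions in Step 2 below follow Voigtlaender \cite{Vo}, and the use of chains of connected sets follows \cite{FK}.

\begin{theorem}\label{thm:main}
For admissible pairs $(H_1,\CalO_1)$ and $(H_2,\CalO_2)$, the following are equivalent:
\begin{enumerate}
\item The pairs are coorbit equivalent.
\item Their $\Co(L^{p,q})$-norms are equivalent on $L^2(\R^d)$ for one $(p,q)\in[1,\infty]^2\setminus\{(2,2)\}$.
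\item $\CalO_1=\CalO_2$ and $H_1\sim H_2$.
\item $\CalO_1=\CalO_2=:\CalO$, and there is a closed group $L\le\Aut(\CalO)$ acting continuously, transitively and isometrically on a connected Riemannian manifold, such that open finite index subgroups of $H_1$ and $H_2$ are cocompact subgroups of point stabilizers $L_{x_1}$ and $L_{x_2}$.
\end{enumerate}
In this case, $(L_x,\CalO)$ is admissible and coorbit equivalent to both pairs for every point $x$.
\end{theorem}

\begin{proof}
The equivalence of (iii) and (iv) is Theorem~\ref{thm:structure}, since $\Aut(\CalO)$ is closed and contains both groups. Clearly (i) implies (ii). The last assertion follows from Lemma~\ref{lem:pairs}(ii) once (iii) is known to imply (i). We index all objects by the pair to which they belong.

\medskip
\noindent\textbf{Step 1: (iii) implies (i).}
By Lemma~\ref{lem:pairs}(ii), there is $K$ such that $P^2_gP^1_h\ne0$ implies $g\in hK$. Applying \eqref{eq:calderon} for $H_2$ to $P^1_hf$ gives
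\[
 w(h)\|P^1_hf\|_p\lesssim\int_{H_2\cap hK}w(g)\|P^2_gf\|_p\,d\mu_{H_2}(g).
\]
By left invariance, $\mu_{H_2}(H_2\cap hK)\le\mu_{H_2}(H_2\cap K^{-1}K)$ and $\mu_{H_1}(H_1\cap gK^{-1})\le\mu_{H_1}(H_1\cap KK^{-1})$. Schur's test gives one norm estimate, and symmetry gives the other.

\medskip
\noindent\textbf{Step 2: (ii) bounds the overlap of the covers.}
Choose a finite union $Q_i$ of open balls with $\supp\widehat{\psi_i}\subseteq Q_i$, $\overline{Q_i}\subseteq\CalO_i$ and $H_i^TQ_i=\CalO_i$. The set $\Omega_i=\{h\in H_i:h^T\overline{Q_i}\cap\overline{Q_i}\ne\emptyset\}$ is compact and symmetric. Call $g_1,\dots,g_n\in H_i$ \emph{separated} if the sets $g_j\Omega_i$ are disjoint.

Suppose that the $g_j$ are separated and $\widehat{f_j}\in C_c^\infty(g_j^{-T}Q_i)$. Then $P^i_gf_j=0$ for $g\notin g_j\Omega_i$. By \eqref{eq:calderon} and H\"older's inequality,
\begin{equation}\label{eq:separated}
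 \Big\|\sum_jf_j\Big\|_{\Co_i(L^{p,q})}\asymp\big\|\big(w(g_j)\|f_j\|_p\big)_j\big\|_{\ell^q},
\end{equation}
with constants independent of all choices.

Fix $h\in H_1$, and let $g_1,\dots,g_n$ be a separated family in
\[
 \mathcal G_h=\{g\in H_2:g^{-T}Q_2\cap h^{-T}Q_1\ne\emptyset\}.
\]
Choose $\xi_j\in g_j^{-T}Q_2\cap h^{-T}Q_1$. Choose $\varphi\ne0$ with $0\le\widehat\varphi\in C_c^\infty$ such that each $\xi_j+\supp\widehat\varphi$ lies in the corresponding intersection. Put $f_j(x)=\pm e^{2\pi i\xi_j\cdot x}\varphi(x-x_j)$. Applying (ii) and \eqref{eq:separated} to a single $f_j$ gives $w(g_j)\asymp w(h)$. Applying them to the sum then gives
\[
 \Big\|\sum_jf_j\Big\|_p\asymp n^{1/q}\|\varphi\|_p,
\]
uniformly in $h$, $\varphi$, the signs and the points $x_j$.

Moving the $x_j$ far apart yields $n^{1/p}\asymp n^{1/q}$. Now take all $x_j=0$. If $p<\infty$, random signs and Khintchine's inequality yield $n^{1/2}\asymp n^{1/q}$. If $p=\infty$, positive signs yield $n\asymp n^{1/q}$. As $(p,q)\ne(2,2)$, it follows that $n\le n_0$ for a constant $n_0$ independent of $h$.

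\medskip
\noindent\textbf{Step 3: (ii) implies (iii).}
A maximal separated family in $\mathcal G_h$ satisfies $\mathcal G_h\subseteq\bigcup_jg_j\Omega_2^2$. Let $C'=(\Omega_2^2)^{-T}\overline{Q_2}$, a compact subset of $\CalO_2$. The closed set $\bigcup_jg_j^{-T}C'$ contains $h^{-T}Q_1\cap\CalO_2$, which is dense in $h^{-T}Q_1$. Thus
\begin{equation}\label{eq:cover}
 h^{-T}Q_1\subseteq\bigcup_{j=1}^ng_j^{-T}C'\subseteq\CalO_2,\qquad n\le n_0.
\end{equation}
Hence $\CalO_1\subseteq\CalO_2$, and equality holds by symmetry.

Let $g\in\mathcal G_h$, and let $\beta$ be one of the balls of $Q_1$ such that $h^{-T}\beta$ meets $g^{-T}Q_2$. Put $\Omega'=\{u\in H_2:u^TC'\cap C'\ne\emptyset\}$. The set $h^{-T}\beta$ is connected. So each closed set $g_j^{-T}C'$ in \eqref{eq:cover} that meets it is linked to $g^{-T}C'$ by a chain of at most $n_0$ of these sets, and $g^{-1}g_j\in(\Omega')^{n_0}$.

Therefore $g^Th^{-T}\beta$ lies in a fixed bounded set. As there are finitely many balls $\beta$, we obtain $\|h^{-1}g\|\lesssim1$. By symmetry, $\|g^{-1}h\|\lesssim1$ as well. Every $h\in H_1$ admits such a $g\in H_2$, and conversely. Hence $H_1\sim H_2$.
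\end{proof}

\subsection{Groups with finitely many components}

By Theorem~\ref{thm:main}, the \emph{symmetry group}
\[
 \mathcal S=\{g\in\GL(d,\R):(gHg^{-1},g^{-T}\CalO)\text{ is coorbit equivalent to }(H,\CalO)\}
\]
equals $S\cap\Aut(\CalO)$, where $S$ is formed in $G=\GL(d,\R)$. Call a closed matrix group \emph{split-generated} if it is topologically generated by one-parameter groups $\exp(\R X)$ where $X$ has real spectrum. The next theorem applies to all irreducibly admissible groups, since these have finitely many components \cite[Remark 4]{F98}.

\begin{theorem}\label{thm:connected}
Let $(H,\CalO)$ be admissible, and assume that $H$ has finitely many connected components. Let $\mathcal E$ be the set of groups $H'$ for which $(H',\CalO)$ is admissible and coorbit equivalent to $(H,\CalO)$.
\begin{enumerate}
\item The set $\mathcal E$ has a largest split-generated member $N$.
\item The symmetry group $\mathcal S$ is the normalizer of $N$ in $\Aut(\CalO)$. It is closed and has finitely many components.
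\item Let $H_{\max}/N$ be a maximal compact subgroup of $\mathcal S/N$. Then $\mathcal E$ consists precisely of the closed cocompact subgroups of the groups $sH_{\max}s^{-1}$, $s\in\mathcal S$.
\end{enumerate}
In particular, $(N,\CalO)$ is a complete invariant of the class, and any $H_1,H_2\in\mathcal E$ are joined by cocompact inclusions
\[
 H_1\le s_1H_{\max}s_1^{-1}\ge N\le s_2H_{\max}s_2^{-1}\ge H_2.
\]
Moreover, $\mathcal E$ contains an irreducibly admissible group if and only if $H_{\max}^T$ is transitive on $\CalO$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairs} and Theorem~\ref{thm:main}, $\mathcal E$ is the set of closed $H'\le\Aut(\CalO)$ with $H'\sim H$. We may therefore assume that $H$ is connected.

(i) Let $N$ be the closed group generated by all controlled $\exp(\R X)\subseteq\Aut(\CalO)$ with $X$ of real spectrum. It contains every split-generated member of $\mathcal E$. By Lemma~\ref{lem:controlled}, it is normalized by $\mathcal S$ and contained in some $HK$. It remains to prove $H\subseteq NK'$.

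For $X\in\fr h$, write $X=X_e+X_r$, where $X_e$ is the elliptic part of the real Jordan decomposition. Then $X_r$ commutes with $X_e$ and has real spectrum. Since $\ad X_e$ is a polynomial in $\ad X$, the compact connected group $T_X=\overline{\exp(\R X_e)}$ normalizes $H$. It is thus controlled, and it lies in $\Aut(\CalO)$ by Lemma~\ref{lem:pairs}(i). From $\exp(\R X_r)\subseteq HT_X$ we get $\exp(\R X_r)\subseteq N$. Hence $\exp(\R X)\subseteq NT_X$, and $T_X\subseteq\mathcal S$ normalizes $N$. By (F4), $H$ is a product of a compact group and finitely many groups $\exp(\R X)$. Thus $H\subseteq NK'$.

(ii) If $g$ normalizes $N$, then $gHg^{-1}\sim N\sim H$. Together with (i), this identifies $\mathcal S$. The normalizers of the connected groups $H$ and $N$ are real algebraic. Let $P$ be the identity component of the first one, so that $H\subseteq P\subseteq\Aut(\CalO)$. Then $\CalO=P^TQ$ for a finite union of balls $Q$. By the Tarski--Seidenberg theorem, $\CalO$, $\Aut(\CalO)$ and $\mathcal S$ are semialgebraic. So $\mathcal S$ has finitely many components.

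(iii) Each $H'\in\mathcal E$ lies in $\mathcal S\cap NK$, so its image in $\mathcal S/N$ is relatively compact. By (F4), $H'\le sH_{\max}s^{-1}$ for some $s\in\mathcal S$. The inclusion is cocompact because both groups are at finite Hausdorff distance from $N$. Conversely, each closed cocompact subgroup of $sH_{\max}s^{-1}$ lies in $\Aut(\CalO)$ and is at finite Hausdorff distance from $N$.

The remaining assertions follow from (i) and (iii).
\end{proof}

For covers induced by these groups, part (ii) answers the question in \cite[Remark 2.3]{FR} of whether the symmetry group is closed.

\section{Anisotropic Besov spaces and chains of cocompact inclusions}\label{sec:appl}

Let $X$ be a real matrix with positive eigenvalues, and put $T=\exp(\R X)$. The pair $(T,\R^d\setminus\{0\})$ is admissible, and its coorbit spaces are the anisotropic Besov spaces of $e^X$ \cite[Section 6]{FV}. By the normal form of \cite{CF}, every expansive matrix has the same Besov spaces as some such $e^X$. The following corollary lists all dilation groups yielding these spaces. For $X=I$, it extends \cite[Theorem 5.1]{FVV} to disconnected groups.

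\begin{corollary}
An admissible pair $(H,\CalO)$ is coorbit equivalent to $(T,\R^d\setminus\{0\})$ if and only if $\CalO=\R^d\setminus\{0\}$ and $H$ is a noncompact closed subgroup of $TK$ for some compact group $K$ commuting with $X$.
\end{corollary}

\begin{proof}
A noncompact closed subgroup of $TK\cong\R\times K$ is cocompact, so the condition is sufficient. Conversely, let $H\sim T$ and $g\in H$, and put $Y=gXg^{-1}$. Then $\exp(\R Y)\sim T$. The algebras $\fr b$ of these two groups agree, and they are the commutants of $Y$ and $X$. So $X$ and $Y$ commute.

Write $e^{tY}=e^{sX}k$ with $k$ in a fixed compact set. Determinants show that $t-s$ is bounded, so $e^{t(Y-X)}$ is bounded. As $Y-X$ has real spectrum, $Y=X$. Thus $H$ commutes with $X$. The group $K=\{g\in\overline{HT}:|\det g|=1\}$ is compact because $\overline{HT}\sim T$, and $H\subseteq TK$.
\end{proof}

Finally, we show that the chains of Theorem~\ref{thm:connected} need not exist for groups with infinitely many components. Thus the two points in Theorem~\ref{thm:main}(iv) cannot in general be replaced by any number of cocompact inclusions.

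\begin{theorem}\label{thm:nochain}
There are coorbit equivalent admissible pairs $(H_1,\CalO)$ and $(H_2,\CalO)$ in dimension six such that $H_1$ and $H_2$ are not joined by any finite chain of cocompact inclusions, in either direction, of closed subgroups of $\GL(6,\R)$.
\end{theorem}

\begin{proof}
Let $\Pi\le\SL(2,\R)$ be a cocompact lattice isomorphic to a genus two surface group. Let $E=\R^2\rtimes\mathrm{SO}(2)\le\GL(3,\R)$ be the motion group of the plane in its affine representation, with translation subgroup $E_0$. Since $\Pi$ maps onto a free group of rank two, there is a homomorphism $\theta:\Pi\to E$ whose image contains an irrational rotation and a nontrivial translation. Fix $v\in E_0\setminus\{I\}$, and put
\[
 H_1=\{r\gamma\otimes\theta(\gamma):r>0,\ \gamma\in\Pi\},\qquad H_2=(I\otimes v)H_1(I\otimes v)^{-1}.
\]
On $\R^6=\R^{2\times3}$, the dual action of $H_1$ is $\xi\mapsto r\gamma^T\xi\theta(\gamma)$. Let $\CalO$ be the set of matrices of rank two.

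\medskip
\noindent\textbf{Step 1: admissibility and equivalence.}
For $\xi\in\CalO$, let $\kappa(\xi)\ge1$ be the ratio of its two singular values. The sublevel sets of $\kappa$ are compact modulo scalars. By the \v Svarc--Milnor lemma, the word length of $\gamma$ is $O(1+\log\|\gamma\|)$, and so is $\|\theta(\gamma)^{\pm1}\|$. Hence $\kappa(\gamma^T\xi\theta(\gamma))$ and $\kappa(\gamma^T\xi)$ differ by a factor of at most $c(1+\log\|\gamma\|)^2$. Since $\kappa(\gamma^T\xi)\ge\|\gamma\|^2/\kappa(\xi)$, the action is proper.

As $\Pi$ is cocompact, each $\xi$ admits $\gamma\in\Pi$ with $\kappa(\gamma^T\xi)\lesssim1$ and $\|\gamma\|^2\lesssim\kappa(\xi)$. Then $\kappa(\gamma^T\xi\theta(\gamma))\lesssim(1+\log\kappa(\xi))^2$. Iteration moves $\xi$ into a fixed sublevel set, so $(H_1,\CalO)$ is admissible. The matrix $I\otimes v$ lies in $\Aut(\CalO)$ and has a bounded $H_1$-conjugacy class. Thus $H_2\sim H_1$, and the pairs are coorbit equivalent.

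\medskip
\noindent\textbf{Step 2: $H_1$ is reduced in $\GL(6,\R)$.}
The groups $\Pi$ and $\theta(\Pi)$ are Zariski dense in $\SL(2,\R)$ and $E$. The Lie algebras $\fr{sl}_2$ and $\fr e$ have no common nonzero quotient. So the real Zariski closure $Z$ of $H_1$ has Lie algebra $\R\oplus\fr{sl}_2\oplus\fr e$.

Suppose that the group $U$ generated by the controlled unipotent one-parameter groups is nontrivial. It is noncompact, normalized by $Z$, and contained in $H_1K\subseteq ZK$. By (F1) and (F2), $U\cap Z$ has positive dimension. Its Lie algebra is a nonzero ideal of $\fr{sl}_2\oplus\fr e$. So $U$ contains $\SL(2,\R)\otimes I$ or $I\otimes E_0$. Since $\Pi$ is discrete and $\theta$ is unbounded, neither group lies in a set $H_1K$. This is a contradiction.

\medskip
\noindent\textbf{Step 3: an invariant of chains.}
The group $H_1$ preserves an inner product on $\fr b$, and hence so does $Z$. Thus $\fr b$ commutes with the unipotent elements of $Z$. Computing their commutant gives $B=\R^*(I\otimes E_0)$, so that $H_1B/\R^*\cong\Pi\ltimes E_0$.

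For a closed group $H'\sim H_1$, let $\Sigma(H')$ be the image of $H'\cap H_1B$ in $\Pi\ltimes E_0$. By Corollary~\ref{cor:reduced}, it is at finite Hausdorff distance from $\Sigma(H_1)=\Pi$. It therefore meets $E_0$ in a bounded, hence trivial, subgroup, and projects isomorphically onto a finite index subgroup of $\Pi$. Consequently, if $H'\le H''$ are two such groups, then $\Sigma(H')$ has finite index in $\Sigma(H'')$.

A chain from $H_1$ to $H_2$ would thus make $\Pi$ and $\Sigma(H_2)=v\Pi v^{-1}$ commensurable. But their intersection consists of those $\gamma$ for which $\theta(\gamma)$ has trivial rotation part, and this subgroup has infinite index.
\end{proof}

\appendix

\section{Auxiliary results}

This appendix proves the three lemmas used in Section~\ref{sec:hausdorff}. The hypothesis on centers in the first one holds for all matrix groups, and it passes to quotients by closed normal subgroups.

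\begin{lemma}\label{lem:generation}
Let $N$ be a connected Lie group whose connected semisimple Lie subgroups have finite center. Let $\mathcal B$ be a family of subsets of $N$ that contains the compact sets and is stable under subsets and products. Put $\mathcal N=\{X\in\fr n:\exp(\R X)\in\mathcal B\}$. If $\fr n$ is generated by elements $X\in\mathcal N$ for which $\ad X$ has real spectrum, then $N\in\mathcal B$.
\end{lemma}

\begin{proof}
The family $\mathcal B$ is stable under closures, since $\overline A\subseteq AK$ for a compact unit neighborhood $K$. Also, $\mathcal N$ is $\Ad(N)$-invariant. We use induction on $\dim N>0$. If a nontrivial connected normal subgroup belongs to $\mathcal B$, we factor out its closure and apply the induction hypothesis to the sets whose preimage is in $\mathcal B$. So assume that there is no such subgroup. We make two observations.

(a) If $\fr a$ is an abelian ideal, then $\mathcal N\cap\fr a=0$. Indeed, $\mathcal N\cap\fr a$ is an ideal, and its group is a finite product of members of $\mathcal B$.

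(b) Let $X\in\mathcal N$ with $\ad X$ of real spectrum, and let $\fr m$ be an ideal with $[X,\fr m]\ne0$. Then $[X,\fr m]$ contains a nonzero $\ad$-nilpotent element of $\mathcal N$. Indeed, there is $Y\in\fr m$ for which $e^{t\ad X}Y\in Y+[X,\fr m]$ is unbounded. Normalizing along a divergent sequence gives a limit $W\in[X,\fr m]$ that is $\ad$-nilpotent. The group $\exp(\R W)$ lies in the closure of $\exp(\R X)\exp([-1,1]Y)\exp(\R X)$.

By (a) and (b), every abelian ideal is central. Suppose that the radical is not central, and let $\fr m$ be the last noncentral term of its derived series. By (b), $\fr m$ contains a nonzero $\ad$-nilpotent $W\in\mathcal N$. If $[W,\fr m]\ne0$, then (b) gives a nonzero element of $\mathcal N$ in the central ideal $[\fr m,\fr m]$. Otherwise $W$ lies in the center of $\fr m$. Both contradict (a).

So $\fr n$ is reductive, and it is nonabelian by (a). By (b), some simple ideal $\fr q$ contains a nonzero nilpotent $W\in\mathcal N$. By the Jacobson--Morozov theorem, $W$ lies in a copy of $\fr{sl}_2$. The corresponding group equals $K\exp(\R W)K$ with $K$ compact, so it belongs to $\mathcal B$. Hence $\mathcal N$ meets a Cartan subspace $\fr a$ of $\fr q$ in a nonzero subspace. This subspace is invariant under the Weyl group, so it equals $\fr a$. By the Cartan decomposition $K'\exp(\fr a)K'$, the normal subgroup with Lie algebra $\fr q$ belongs to $\mathcal B$, a contradiction.
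\end{proof}

Much deeper independence theorems for eigenvalues of Zariski dense groups are due to Benoist \cite{Be} and to Prasad and Rapinchuk \cite{PR}. The form needed here has a short direct proof.

\begin{lemma}\label{lem:spectral}
Let $\Gamma\le\GL(d,\R)$ have connected and perfect Zariski closure $\mathbf Z$. Let $V_1,\dots,V_l$ be nonzero real algebraic representations, with spectral radii $r_j(\gamma)$, and let $b_1,\dots,b_l>1$. If $\phi(\gamma)=\max_j\log r_j(\gamma)/\log b_j$ takes a positive value on $\Gamma$, then it takes an irrational value.
\end{lemma}

\begin{proof}
Suppose that $\phi(\Gamma)\subseteq\Q$. Let $J(\gamma)$ be the set of indices attaining the maximum. Let $p_j(\gamma)$ be the number of eigenvalues of modulus $r_j(\gamma)$ on $V_j$, with multiplicity. Among the elements with $\phi(\gamma)>0$, fix one minimizing $\sum_{j\in J(\gamma)}p_j(\gamma)$. Write $J=J(\gamma)$ and $p_j=p_j(\gamma)$.

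For $j\in J$, the element $\gamma$ has a simple dominant eigenvalue $\mu_j\in\R$ on $W_j=\bigwedge^{p_j}V_j$, with $|\mu_j|>1$. Let $\pi_j$ be the spectral projection, and define the regular function $f_j(z)=\operatorname{tr}(\pi_jz|_{W_j})$ on $\mathbf Z$. Then $f_j(I)=1$ and $f_j(\gamma)=\mu_j$.

Let $\lambda\in\Gamma$ satisfy $f_j(\lambda)\ne0$ for all $j\in J$. On $W_j$ we have $\mu_j^{-m}\gamma^m\lambda\to\pi_j\lambda$. So for large $m$, the operator $\mu_j^{-m}\gamma^m\lambda$ has a simple dominant eigenvalue $t_{j,m}\in\R$, and $t_{j,m}\to f_j(\lambda)$. Consequently $p_j(\gamma^m\lambda)\le p_j$ and $r_j(\gamma^m\lambda)^{1/m}\to r_j(\gamma)$ for $j\in J$. For the other indices, $\limsup_mr_j(\gamma^m\lambda)^{1/m}\le r_j(\gamma)$. Thus $\phi(\gamma^m\lambda)>0$ and $J(\gamma^m\lambda)\subseteq J$ for large $m$. By minimality, $J(\gamma^m\lambda)=J$ and $p_j(\gamma^m\lambda)=p_j$ for $j\in J$.

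Fix $j\in J$ and drop it from the notation. We have shown that
\[
 |t_m|=b^{s_m},\qquad s_m=p\,\big(\phi(\gamma^m\lambda)-m\phi(\gamma)\big)\in\Q.
\]
Let $\Bbbk\subseteq\R$ be the field generated by $b$, $\mu$ and the entries of $\gamma$ and $\lambda$ on $W$. The degree $n_m$ of $t_m$ over $\Bbbk$ is at most $\dim W$. A power of $t_m$ lies in $\Bbbk$, so all its conjugates have the same modulus. Taking the norm gives $b^{n_ms_m}\in\Bbbk$.

The elements of the finitely generated field $\Bbbk$ that are algebraic over $\Q(b)$ form a finite extension of $\Q(b)$. On the other hand, the degree of $b^{1/q}$ over $\Q(b)$ tends to infinity with $q$. This is clear for transcendental $b$, and follows from Northcott's theorem for algebraic $b$. Hence the $s_m$ have bounded denominators. Since $t_m$ converges, $t_m=f(\lambda)$ for all large $m$.

The exponential polynomial $m\mapsto\det(\mu^{-m}\gamma^m\lambda|_W-f(\lambda))$ thus vanishes for all large $m$, and hence also for $m=0$. So $f(\lambda)$ is an eigenvalue of $\lambda|_W$. The admitted elements $\lambda$ are Zariski dense in the irreducible variety $\mathbf Z$. Therefore $f(z)$ is an eigenvalue of $z|_W$ for all $z\in\mathbf Z(\CC)$, and in particular $f$ has no zeros.

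It follows that the polynomial $t\mapsto f(z\exp(tX))$ is constant for each $z$ and each nilpotent $X$ in the Lie algebra. A connected perfect group is generated by unipotent one-parameter groups, so $f$ is constant. This contradicts $f(\gamma)=\mu\ne1=f(I)$.
\end{proof}

\begin{lemma}\label{lem:exppoly}
Let $V$ be a finite-dimensional real vector space, and let $\Phi:\Z^2\to V$ have the form
\[
 \Phi(m,k)=\sum_{(a,b)}a^mb^{-k}P_{a,b}(m,k).
\]
Here the sum runs over a finite nonempty set of pairs of complex numbers with $a\ne0$ and $|b|>1$, and the $P_{a,b}$ are nonzero polynomials with values in $V\otimes\CC$. If $\phi=\max\log|a|/\log|b|$ is irrational, then $\overline{\Phi(\Z^2)}$ contains an unbounded smooth curve $c:\R\to V$ with $c(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Call $(a,b)$ \emph{critical} if $|a|=|b|^\phi$. Put $u=k-\phi m$ and write $P_{a,b}(m,k)=Q_{a,b}(m,u)$. The translate $\Phi(\cdot+n,\cdot+l)$ has the same form, with coefficients
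\[
 Q^{n,l}_{a,b}=a^nb^{-l}Q_{a,b}(\cdot+n,\cdot+l-\phi n).
\]
Let $\nu(n,l)$ be the largest of their norms. For fixed $n$, it tends to $0$ as $l\to\infty$ and to $\infty$ as $l\to-\infty$. For $n\ge2$, let $l_n$ be the largest integer with $\nu(n,l_n)\ge1$, and put $u_n=l_n-\phi n$. Then $\nu(n,l_n)\asymp1$.

We have $|a^nb^{-l_n}|=(|a|/|b|^\phi)^n|b|^{-u_n}$. Translation by $(n,u_n)$ changes the norm of a polynomial by at most a fixed power of $n+|u_n|$, in either direction. Since a critical pair exists, $\nu(n,l_n)\asymp1$ forces $u_n=O(\log n)$. The noncritical coefficients $Q^{n,l_n}_{a,b}$ then tend to zero.

Suppose that $Q_{a,b}$ has degree $e$ in its first variable. Its translate by $(n,u_n)$ has norm $\gtrsim n^e(\log n)^{-c_0}$, while the derivative in the first variable has norm $\lesssim n^{e-1}(\log n)^{c_0}$. So any limit of $Q^{n,l_n}_{a,b}$ is independent of the first variable. Along a subsequence, the translates of $\Phi$ therefore converge pointwise to
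\[
 \Psi(m,k)=\sum_{(a,b)\text{ critical}}\chi_{a,b}(m,k)\,|b|^{-u}R_{a,b}(u),\qquad \chi_{a,b}(m,k)=\Big(\frac a{|a|}\Big)^m\Big(\frac b{|b|}\Big)^{-k},
\]
where some polynomial $R_{a,b}$ is nonzero. By linear independence of exponential monomials, $\Psi(m_0,k_0)\ne0$ for some $(m_0,k_0)\in\Z^2$. Put $u_0=k_0-\phi m_0$.

The closure of $\{(u,(\chi_{a,b}(m,k))_{a,b}):(m,k)\in\Z^2\}$ is a closed subgroup of the product of $\R$ and a torus. Since $\phi$ is irrational, it projects onto $\R$. It thus contains a one-parameter group $t\mapsto(t,(e^{i\omega_{a,b}t})_{a,b})$. Hence
\[
 c(t)=\sum_{(a,b)\text{ critical}}\chi_{a,b}(m_0,k_0)\,e^{i\omega_{a,b}t}\,|b|^{-u_0-t}R_{a,b}(u_0+t)
\]
lies in $\overline{\Psi(\Z^2)}\subseteq\overline{\Phi(\Z^2)}$ for all $t$. It is a nonzero exponential polynomial whose exponents all have negative real part. So it tends to zero as $t\to\infty$ and is unbounded as $t\to-\infty$.
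\end{proof}

\end{document}
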